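\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fnb}{\overline{\mathfrak n}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fco}{\mathfrak{co}}
\newcommand{\cO}{\mathcal O}
\newcommand{\jV}{{\rm V}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Causal flag manifolds:\\ a classification without roots}
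\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of K.-H.~Neeb, a flag manifold of a semisimple Lie group,
acting with discrete kernel, has an invariant causal structure exactly when
all simple factors are hermitian and the parabolic subgroup is defined by an
Euler element. We give a short proof that uses only the Killing form, the
Cartan decomposition and one elementary lemma on convex cones. It needs no
root systems, no Kostant--Vinberg Theorem and no reduction to simple groups.
The barycenter of a truncated cone yields a central element of the maximal
compact subalgebra, and also the unit of the associated euclidean Jordan
algebra.

\smallskip\noindent
{\bf Keywords:} causal structure, flag manifold, Euler element,
hermitian Lie algebra, Jordan algebra
\end{abstract}

\section{Introduction}

A {\it causal structure} on a homogeneous space $M = G/H$ assigns to each
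point $m$, in a $G$-equivariant way, a closed convex cone
$C_m \subseteq T_m(M)$ that contains no line and has interior points.
Spaces with such a structure, called {\it causal}, serve as models of
spacetime in Algebraic Quantum Field Theory (see \cite{Ne25b}). The basic
compact example is the conformal completion of Minkowski space, a flag
manifold of $\SO_{2,d}(\R)_e$. Its isotropy group is determined by an
{\it Euler element}, that is, by a non-zero $h \in \g$ for which
\[ \g = \g_1(h) \oplus \g_0(h) \oplus \g_{-1}(h), \qquad
   \g_\lambda(h) := \ker(\ad h - \lambda). \]
More generally, the Shilov boundary of every symmetric tube domain is causal
(see Kaneyuki \cite{Ka91}). Neeb proved in \cite[Thm.~2.5]{Ne25a} that no
other flag manifolds are. The goal of this note is a short proof of that
classification. We do not treat the results of \cite{Ne25a} on open orbits.

The only proof known to us in this generality is the original one, to which
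\cite[Thm.~3.21]{Ne25b} and \cite{Ga25} refer. It first shows, using the
descending central series, that the nilradical $\fn$ of the parabolic
subalgebra is abelian. It then finds the Euler element from the
irreducibility of the restricted root spaces, the relation
$[\g_\alpha,\g_\beta] = \g_{\alpha+\beta}$ and an analysis of the highest
root. Finally it reduces to simple $\g$, constructs a ray fixed by a minimal
parabolic subgroup, and applies the Kostant--Vinberg Theorem and Vinberg's
characterization of hermitian Lie algebras by invariant cones \cite{Vi80}.

We work instead with interior points of the dual cone $C \subseteq \fn$.
An infinitesimal symmetry of $C$ that has real spectrum and annihilates an
interior point is zero. Since each interior point commutes with itself,
$\fn$ is abelian, and the Killing form then gives the $3$-grading. If $u$ is
the barycenter of the intersection of $C$ with the unit ball, then
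$z = u + \theta u$ satisfies $(\ad z)^2\fk = \{0\}$, so it is central
in~$\fk$. The same fact about interior points shows that $z$ has a non-zero
component in every simple ideal.

The individual devices have precedents. Lemma~\ref{lem:cone} is a form of
the classical compactness of stabilizers of interior points of a cone
(cf.~\cite[Prop.~I.1.8]{FK94}). The link between abelian nilradicals and
$3$-gradings is well known \cite{RRS92}, and root-free treatments of grading
elements can be found in \cite{BDPP11, CN16}. The closest precedent for our
central element is in the work of Mack and de Riese \cite{MdR07}; see
Remark~\ref{rem:MdR}. For the converse implication we follow the outline of
\cite{Ne25a}, but construct the required invariant cone of \cite{Vi80} on
the spot. Our contribution is to combine these devices so that the root
theory and Vinberg's theorems are no longer needed.

\medskip
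The {\bf structure of this note} is as follows.
Subsection~\ref{subsec:class} contains the proof of the classification.
In Subsection~\ref{subsec:jordan} we translate it, for simple groups, into
the language of Jordan algebras and tube domains.

\medskip\noindent
{\bf Notation:}
\begin{itemize}
\item $G$ is a connected semisimple Lie group with Lie algebra
  $\g \neq \{0\}$ and Killing form $\kappa$. The symbol $\perp$ refers
  to~$\kappa$.
\item For $y \in \g$ and a simple ideal $\fs$, we write $y_\fs$ for the
  $\fs$-component of~$y$.
\item $\g = \fk \oplus \fp$ is the decomposition defined by a Cartan
  involution $\theta$, and $\fz(\fk)$ is the center of~$\fk$. The group
  generated by $e^{\ad \fk}$ is denoted $\Inn_\g(\fk)$.
\item A closed convex cone $C$ in a finite-dimensional real vector space $E$
  is {\it pointed} if $C \cap -C = \{0\}$, {\it generating} if it
  spans~$E$, and {\it regular} if it is both. A regular cone has non-empty
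  interior $C^\circ$, and its dual cone is regular.
\end{itemize}

\section{Causal structures on flag manifolds}

In this section we prove the classification (Theorem~\ref{thm:main}) and
its Jordan theoretic form (Corollary~\ref{cor:jordan}). The proof of the
theorem uses the following textbook facts (see \cite{He78}).
\begin{itemize}
\item[(S1)] The form $\kappa$ is invariant and non-degenerate, $\g$ is the
  direct sum of its simple ideals, and all derivations of $\g$ are inner.
\item[(S2)] If $\ad x$ is diagonalizable over $\R$, then $\theta x = -x$ for
  some Cartan involution $\theta$. Every Cartan involution preserves the
  simple ideals. For the scalar product
  $\langle a,b\rangle := -\kappa(a,\theta b)$, the operators in $\ad\fk$ are
  skew-symmetric and those in $\ad \fp$ are symmetric.
\item[(S3)] $\Ad(G) = e^{\ad \fp}\Inn_\g(\fk)$.
\end{itemize}
A simple ideal $\fs$ is {\it hermitian} if $\fk \cap \fs$ has non-zero
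center. Thus all simple ideals of $\g$ are hermitian if and only if
\begin{equation}\label{eq:herm}
  \text{some } z \in \fz(\fk) \text{ satisfies } z_\fs \neq 0
  \text{ for every simple ideal } \fs.
\end{equation}

Let $x \in \g$ be such that $\ad x$ is diagonalizable over $\R$, and choose
$\theta$ with $\theta x = -x$. Put
\[ \fn := \sum_{\lambda < 0} \g_\lambda(x), \qquad \fl := \g_0(x), \qquad
   \fnb := \sum_{\lambda > 0} \g_\lambda(x) = \theta\fn. \]
The {\it parabolic subgroup} $Q = Q_x$ is the normalizer in $G$ of
$\fq = \fq_x := \fl + \fn$. Its Lie algebra is $\fq$, and $G/Q$ is the
corresponding {\it flag manifold}. As
$\g_\lambda(x) \perp \g_\mu(x)$ for $\lambda + \mu \neq 0$, we have
\[ \fq^\perp = \fn \quad \mbox{ and } \quad (\fn + \fnb)^\perp = \fl. \]
So $\kappa$ identifies the $Q$-module $\fn$ with the dual of the tangent
space $\g/\fq$ at the base point. Passing to dual cones, we see that
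\begin{equation}\label{eq:dual}
  G/Q \text{ is causal} \quad \Longleftrightarrow \quad
  \fn \text{ contains a regular } \Ad(Q)\text{-invariant cone.}
\end{equation}

\subsection{The classification}\label{subsec:class}

\begin{lem}\label{lem:cone}
Let $C \subseteq E$ be a regular cone, and let $A \in \End(E)$ have real
spectrum and satisfy $e^{tA}C = C$ for all $t \in \R$. If $Av = 0$ for some
$v \in C^\circ$, then $A = 0$.
\end{lem}

\begin{proof}
The set $(C - v) \cap (v - C)$ is a closed, convex, symmetric neighborhood
of~$0$, invariant under $e^{\R A}$. It contains no line because $C$ is
pointed. Hence it is the unit ball of a norm for which all $e^{tA}$ are
isometries. It follows that $A$ has no non-zero real eigenvalue, so it is
nilpotent. Then $t \mapsto e^{tA}$ is a bounded polynomial, hence constant.
\end{proof}

\begin{thm}[Neeb]\label{thm:main}
Let $G$ be a connected semisimple Lie group and $Q$ a parabolic subgroup
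whose Lie algebra $\fq$ contains no non-zero ideal of~$\g$. Then $G/Q$ is
causal if and only if all simple ideals of $\g$ are hermitian and
\[ \fq = \g_0(h) + \g_{-1}(h) \]
for some Euler element $h \in \g$.
\end{thm}

\begin{proof}
Suppose that $G/Q$ is causal, and let $C \subseteq \fn$ be a cone as in
\eqref{eq:dual}. Lemma~\ref{lem:cone}, applied to $\ad y|_\fn$, shows:
\begin{itemize}
\item[($*$)] If $y \in \fq$ commutes with an element of $C^\circ$ and
  $\ad y$ has real spectrum, then $[y,\fn] = \{0\}$.
\end{itemize}

\noindent{\bf Step 1: The Euler element.}
Each $y \in C^\circ$ is $\ad$-nilpotent and commutes with itself, so
$[y,\fn] = \{0\}$ by ($*$). As $C^\circ$ spans $\fn$, the algebras $\fn$
and $\fnb = \theta \fn$ are abelian. Invariance of $\kappa$ now gives
\[ [\fn,\fnb] \subseteq (\fn + \fnb)^\perp = \fl. \]
Therefore the linear map acting by $1, 0, -1$ on $\fnb, \fl, \fn$,
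respectively, is a derivation of~$\g$. By (S1) it equals $\ad h$ for some
$h \in \g$. This is an Euler element with $\fq = \g_0(h) + \g_{-1}(h)$.

\medskip\noindent{\bf Step 2: A central element of $\fk$.}
Let $u \in C^\circ$ be the barycenter of the convex body
$\{ v \in C : \langle v,v\rangle \leq 1\}$ in $\fn$, and put
\[ z := u + \theta u \in \fk. \]
For $y \in \fk \cap \fl$, the maps $e^{t \ad y}|_\fn$ are isometries
preserving $C$, so they fix $u$. Hence $\fk \cap \fl$ commutes with $u$,
and therefore with $\theta u$ and with~$z$. Every element of $\fk$ has the
form $y + v + \theta v$ with $y \in \fk \cap \fl$ and $v \in \fn$, and by
Step~1
\[ [z, y + v + \theta v] = [u,\theta v] + [\theta u, v] \in \fk \cap \fl. \]
Thus $(\ad z)^2 \fk = \{0\}$. Since $\ad z$ is skew-symmetric,
$[z,\fk] = \{0\}$.

\medskip\noindent{\bf Step 3: All simple ideals are hermitian.}
Suppose that $z_\fs = 0$ for a simple ideal $\fs$. The projection onto $\fs$
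commutes with $\ad h$, hence preserves $\fn$, $\fl$ and $\fnb$. So
$u_\fs = 0$, and $h_\fs \in \fl$ commutes with~$u$. The operator
$\ad h_\fs$ agrees with $\ad h$ on $\fs$ and vanishes on the other simple
ideals. In particular it has real spectrum, and ($*$) gives
$[h_\fs,\fn] = \{0\}$. As it acts by $-1$ on $\fs \cap \fn$, we obtain
$\fs \cap \fn = \{0\}$ and, applying $\theta$, also $\fs \cap \fnb = \{0\}$.
Then $\fs \subseteq \fl \subseteq \fq$, contrary to the hypothesis. This
proves \eqref{eq:herm}.

\medskip\noindent{\bf The converse.}
Let $z$ be as in \eqref{eq:herm} and $\fq = \g_0(h) + \g_{-1}(h)$, so that
$\fn = \fq^\perp = \g_{-1}(h)$. The orbit $\cO := \Ad(G)z$ spans an ideal
containing $z$, which must be~$\g$. Hence the $\Ad(G)$-invariant closed
convex cone
\[ W := \{ w \in \g : \kappa(w,y) \leq 0 \text{ for all } y \in \cO \} \]
is pointed. By (S3) we have $\cO = e^{\ad \fp}z$. For $p \in \fp$ the
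operator $e^{\ad p}$ is positive definite, so that
\[ \kappa(z, e^{\ad p}z) = -\langle e^{\ad p}z, z \rangle < 0. \]
Thus $z \in W$. Then $\cO \subseteq W$, and $W$ spans~$\g$.

The cone $C := W \cap \fn$ is pointed and $\Ad(Q)$-invariant. For
$w \in W$, it contains
\[ \lim_{t \to \infty} e^{-t} e^{-t \ad h} w, \]
which is the $\g_{-1}(h)$-component of~$w$. So $C$ spans $\fn$, and $G/Q$
is causal by \eqref{eq:dual}.
\end{proof}

\begin{rem}\label{rem:MdR}
(a) We used only that $Q$ is a closed subgroup with Lie algebra~$\fq$.
So the theorem also holds for the covering spaces of flag manifolds
obtained from open subgroups of~$Q_x$. The hypothesis on ideals is not
needed for the converse.

(b) Mack and de Riese \cite{MdR07} study such coverings for simple $\g$,
assuming from the outset that $\fn$ acts trivially on $\g/\fq$. They relate
invariant cone fields to tangent vectors fixed by the rotation group, and
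global hyperbolicity to the center of~$\fk$. They also note that the
generator of this center is the sum of a translation and its image under an
involution. So both the fixed vector $u$ and the shape of $z$ in Step~2
appear in their work. Their classification proceeds by inspection of root
systems.
\end{rem}

\subsection{Jordan algebras and tube domains}\label{subsec:jordan}

Now let $\g$ be simple. To identify the spaces in Theorem~\ref{thm:main}
geometrically, we recall the classical dictionary between graded Lie
algebras, Jordan algebras and tube domains. It was not used above.
\begin{itemize}
\item[(J1)] (\cite{Ti62, Ko67, Be00}) Let $h$ be an Euler element, and let
  $e \in \g_1(h)$ and $f \in \g_{-1}(h)$ satisfy $[e,f] = h$. Then
  $\jV := \g_1(h)$, with the product $a * b := [[a,f],b]$, is a simple
  Jordan algebra with unit~$e$. The graded Lie algebra $\g$ is its conformal
  Lie algebra $\fco(\jV)$, and $G/Q_h$ is its conformal
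  completion~$\widehat\jV$.
\item[(J2)] (\cite[Ch.~X]{FK94}, \cite{Be00}) Let $\jV$ be a simple
  {\it euclidean} Jordan algebra, i.e., its multiplication operators are
  symmetric for some scalar product, and let $\jV_+$ be its open positive
  cone. Then $\fco(\jV)$ is the Lie algebra of the automorphism group of
  the symmetric tube domain $\jV + i \jV_+$. The Cayley transform
  identifies $\widehat\jV$ with the Shilov boundary of the bounded
  realization of this domain. The Lie algebras obtained in this way are the
  hermitian ones {\it of tube type}.
\end{itemize}

\begin{cor}\label{cor:jordan}
Let $\g$ be simple and $Q \neq G$ a parabolic subgroup. Then $G/Q$ is causal
if and only if $\g \cong \fco(\jV)$ and $G/Q \cong \widehat\jV$, as a
homogeneous space, for a simple euclidean Jordan algebra~$\jV$. In that case
$\g$ is hermitian of tube type and $G/Q$ is the Shilov boundary of the
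corresponding domain.
\end{cor}

\begin{proof}
The Lie algebra $\fco(\jV)$ is hermitian, and the isotropy group of
$\widehat\jV$ is defined by the Euler element that generates the dilations
of~$\jV$. So $\widehat\jV$ is causal by Theorem~\ref{thm:main}.

Conversely, let $G/Q$ be causal and take $h, u, z$ from Steps 1 and~2.
Then $h \in \fp$, because $\theta$ reverses the grading, and
\[ [z,h] = u - \theta u \neq 0, \qquad (\ad z)^2 h = 2[\theta u, u]. \]
Since $\g$ is simple, $\fp$ is an irreducible $\fk$-module. (If
$\fp' \subseteq \fp$ is a submodule, then it commutes with its orthogonal
complement in $\fp$, so $\fp' + [\fp',\fp']$ is an ideal.) The operator
$(\ad z)^2|_\fp$ is symmetric, negative semidefinite and non-zero, and it
commutes with $\ad\fk$. So it is a scalar $-c < 0$, and
\[ e := \theta u \in \g_1(h), \qquad f := -\tfrac{2}{c}\, u \in \g_{-1}(h) \]
satisfy $[e,f] = h$. Hence (J1) applies. For $a \in \jV = \g_1(h)$ we have
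$a + \theta a \in \fk$, so that
\[ 0 = [a + \theta a, z] = [a,u] + \theta[a,u]. \]
Thus $[a,f] \in \fp$, and the multiplication operator $\ad [a,f]|_\jV$ is
symmetric by (S2). So $\jV$ is euclidean, and (J2) gives the remaining
assertions.
\end{proof}

\end{document}
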